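\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}

\title{Prime dilations and the Lonely Runner Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be a set of $n$ positive integer speeds, and fix $c<5\sqrt2/4-1=0.7677\ldots$. We prove that either all runners are more than $c/n$ from the origin for a positive proportion of the time, or a positive proportion of $V$ lies in a dilate of $\{1,\ldots,O(n)\}$. We also prove, for every $V$ with $n\ge3$, that the times at which all runners are more than $\lambda/2n$ from the origin have measure at least
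\[
 (1-\lambda/2)^2-\gamma\lambda^2
\]
for some $\lambda\in[\lambda_0(\gamma),\gamma]$. The coefficient $1/4$ of $\lambda^2$ is best possible, and the parabola vanishes at the conjectured threshold. Both results come from an exact identity for the overlap of Bohr sets when time is multiplied by a prime.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The lonely runner conjecture was posed by Wills~\cite{Wills} as a question in Diophantine approximation, and by Cusick~\cite{Cusick} as a view-obstruction problem. Write $\T=\R/\Z$, let $\mu$ be its Haar probability measure, and let $\|x\|$ be the distance from $x$ to $\Z$. For a set $V$ of $n$ positive integers, put
\[
 \ML(V)=\max_{t\in\T}\min_{v\in V}\|vt\|,
 \qquad
 g_V(\delta)=\mu\{t:\|vt\|>\delta\text{ for all }v\in V\}.
\]
The conjecture predicts that $\ML(V)\ge1/(n+1)$, the value attained by $\{1,\ldots,n\}$. Its history is described by Perarnau and Serra~\cite{PSsurvey}.

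The union bound gives $g_V(\delta)\ge1-2n\delta$, and hence $\ML(V)\ge1/2n$. Lower order terms were added to this by several authors, including Perarnau and Serra~\cite{PS}, Tao~\cite{Tao} and Bedert~\cite{Bedert}. Hu and Jing~\cite{HJ} were the first to improve the leading term, proving
\[
 \ML(V)>\frac{1+c}{2n}
\]
for a small absolute constant $c>0$ and all $n\ge2$. According to the account of Peng~\cite[Section~1.1]{Peng}, later work has reached $0.561/n$ for large $n$. At the other extreme, the full conjecture is known for large $n$ when the speeds are at most $(2+c)n$; see~\cite{Peng} and the references there.

The known extremal examples have most of their speeds in a short arithmetic progression. It is natural to ask how far the lower bound can be pushed in the absence of such structure. Our main result is the following inverse theorem.

\begin{theorem}\label{thm:main}
Let
\[
 c_*=\frac{5\sqrt2}{4}-1=0.7677\ldots.
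\]
For every $0<c<c_*$ there is a positive integer $K$ such that every set $V$ of $n$ positive integers satisfies at least one of the following.
\begin{enumerate}
\item[(i)] $g_V(c/n)\ge1/K$. In particular, $\ML(V)>c/n$.
\item[(ii)] For some $d\in\N$, at least $n/K$ speeds lie in $\{d,2d,\ldots,Knd\}$.
\end{enumerate}
\end{theorem}

In case (ii), the Cauchy--Schwarz inequality gives at least $n^3/(2K^5)$ solutions of $v_1+v_2=v_3+v_4$ in $V$. Thus $\ML(V)\ge(c_*-o(1))/n$ whenever the additive energy of $V$ is $o(n^3)$.

The point of the constant is that it lies beyond the limits of the earlier pair counting arguments. Suppose that almost all ratios of speeds have height much larger than $n$. Optimizing the spillover inequality of~\cite[Proposition~4.4]{HJ} then gives the constant $1/\sqrt2$. In this situation the fractions $a/v$ have Poissonian pair correlation. Aistleitner, Blomer and Radziwi\l\l~\cite[Theorem~4]{ABR} showed that such pair correlation forces gaps of $3/2$ times the mean spacing, which corresponds to the constant $3/4$. Altman and Chase~\cite{AC} raised $3/2$ to $3/2+10^{-9}$. To go further, we use a symmetry that a general sequence does not have. Since the runners start together, multiplying the time by a prime multiplies every position by that prime.

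The same symmetry gives a sharp statement with no structural alternative. To prove the conjecture asymptotically, it would suffice to show that
\begin{equation}\label{eq:parabola}
 g_V(\lambda/2n)\ge(1-\lambda/2)^2-o(1)\qquad(0<\lambda<2).
\end{equation}
The union bound is the tangent to this parabola at $\lambda=0$. We obtain its second order term at some small scale, in a range that does not depend on $V$ or $n$.

\begin{theorem}\label{thm:second}
For every $0<\gamma<1$ there is $\lambda_0>0$ with the following property. For every set $V$ of $n\ge3$ positive integers, there is $\lambda\in[\lambda_0,\gamma]$ such that
\[
 g_V\Big(\frac{\lambda}{2n}\Big)\ge\Big(1-\frac\lambda2\Big)^2-\gamma\lambda^2.
\]
The statement is false if $(1-\lambda/2)^2$ is replaced by $1-\lambda+a\lambda^2$ with any $a>1/4$.
\end{theorem}

These results fall short of the conjecture. Theorem~\ref{thm:main} says nothing about sets satisfying (ii), so it does not improve the bound $0.561/n$ for arbitrary speeds. Theorem~\ref{thm:second} concerns small $\lambda$ only, and we do not prove \eqref{eq:parabola}. The example showing its sharpness has three speeds.

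\subsection*{Organization}
Section~\ref{sec:setup} fixes notation and outlines the argument. Section~\ref{sec:pairs} contains the pair estimates. In Section~\ref{sec:prime} we prove the prime dilation identity and deduce two lower bounds for the overlap. Section~\ref{sec:trim} gives an upper bound for a covering. Section~\ref{sec:boxes} treats rational boxes, and Section~\ref{sec:proof} completes the proofs.

\subsection*{AI statement}
This paper was written by an AI system, taking~\cite{HJ} as its starting point.

\section{Proof setup and overview}\label{sec:setup}

We write $x_+=\max\{x,0\}$ and $B(v;\delta)=\{t\in\T:\|vt\|\le\delta\}$. The proof needs different radii for different speeds. Given $\rho=(\rho_v)_{v\in V}$ with $0\le\rho_v<1/2$, let
\[
 S_\rho(t)=\{v\in V:\|vt\|\le\rho_v\}
\]
be the set of speeds \emph{present} at time $t$. Define the \emph{mass}, the \emph{overlap} and the \emph{uncovered measure} by
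\[
 m(\rho)=2\sum_{v\in V}\rho_v,\qquad
 w(\rho)=\int_\T(|S_\rho|-1)_+\dd\mu,\qquad
 g(\rho)=\mu\{t:S_\rho(t)=\emptyset\}.
\]
A number in place of $\rho$ means that all radii equal that number. Since $|S_\rho|$ has mean $m(\rho)$,
\begin{equation}\label{eq:base}
 g(\rho)=1-m(\rho)+w(\rho).
\end{equation}
Also, for every total order $\prec$ on $V$,
\begin{equation}\label{eq:order}
 w(\rho)=\sum_{v\in V}\mu\Big(B(v;\rho_v)\cap\bigcup_{u\prec v}B(u;\rho_u)\Big).
\end{equation}
We will use \eqref{eq:order} with two different orders, one by size and one by $p$-adic valuation.

For real $t$, write $vt=a_v(t)+x_v(t)$ with $a_v(t)\in\Z$ and $-1/2\le x_v(t)<1/2$. The \emph{index} of two speeds at time $t$ is the integer
\[
 j_{uv}(t)=\frac{va_u(t)-ua_v(t)}{\gcd(u,v)}
          =\frac{ux_v(t)-vx_u(t)}{\gcd(u,v)}.
\]
It depends only on $t$ modulo $1$. It vanishes exactly when the centers $a_u/u$ and $a_v/v$ agree, which is the Type~I case of~\cite{HJ}.

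As in~\cite{HJ}, the \emph{height} of a pair is $H(u,v)=\max(u,v)/\gcd(u,v)$. We call $V$ \emph{$(\varepsilon,n)$-generic} if $|V|\le n$ and at most $\varepsilon n^2$ unordered pairs of distinct speeds have $H(u,v)\le n/\varepsilon$.

For generic speeds, the pair intersections have total measure about $m(\rho)^2/2$. This gives no lower bound for $w(\rho)$ by itself, because the intersections could all occur on a small set where many speeds are present. What $w(\rho)$ counts is the number of edges in a spanning tree of $S_\rho(t)$. This is the viewpoint of Hunter's inequality~\cite{Hunter}, which was applied to runners in~\cite{PS}.

When the mass exceeds $1$, equation \eqref{eq:base} forces such trees to have many edges. Our main idea is to move these edges to a smaller radius. Proposition~\ref{prop:identity} shows that, at radii $p\rho$, the tree edges with index divisible by $p$ have total measure at most $p\,w(\rho)$. The indices of generic pairs are equidistributed in residue classes, so a tree with many edges cannot avoid divisible indices. With $p=2$, this gives
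\begin{equation}\label{eq:overview lower}
 g(\sigma)\ge\frac34-\frac m2-\frac{m^2}8-o(1)
\end{equation}
for radii $\sigma$ of mass $m$ that decrease with the speed. Averaging over many primes gives Theorem~\ref{thm:second} for generic sets.

Now suppose that Bohr sets of total mass $\lambda$ cover the circle. Remove the same length of time from both ends of every interval, until the mass has dropped to $m$. An adaptation of the gap argument of~\cite{ABR} shows that the trimmed radii satisfy
\begin{equation}\label{eq:overview upper}
 g(\sigma)\le\frac{(\lambda-m)^2}{2}+o(1).
\end{equation}
Comparing this with the union bound at $m=1/2$ would give $\lambda\ge3/2$. Comparing it with \eqref{eq:overview lower} at $m=2\sqrt2-2$ gives $\lambda\ge2c_*$.

For a set that is not generic, we use the rational boxes extracted by Hu and Jing. A box with bounded denominators lies in a short progression. A box with large denominators covers very little of the circle, so its speeds can be discarded.

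\section{Indices and pair intersections}\label{sec:pairs}

We need a version of~\cite[Lemma~3.3]{HJ} that allows a convex region and a congruence condition on the index. We write $|D|$ for the area of $D\subset\R^2$.

\begin{lemma}\label{lem:pair}
Let $u<v$ be positive integers, let $0<R<1/2$, and let $D\subseteq[-R,R]^2$ be convex. For every residue class $r$ modulo $k\ge1$,
\[
 \Big|\mu\{t:(x_u,x_v)\in D,\ j_{uv}\equiv r\ (\mathrm{mod}\ k)\}-\frac{|D|}{k}\Big|
 \le\frac{2R}{H(u,v)}.
\]
Moreover, $\mu\{t:(x_u,x_v)\in[-R,R]^2,\ j_{uv}\ne0\}\le4R^2$.
\end{lemma}

\begin{proof}
The map $t\mapsto\gcd(u,v)t$ preserves $\mu$, so we may assume that $u$ and $v$ are coprime. Then $H(u,v)=v$.

The residue $a_v\bmod v$ and the position $y=x_v$ are independent and uniformly distributed. Since $j_{uv}\equiv-ua_v\pmod v$, the index is uniform modulo $v$ for each $y$. Each residue class contains exactly one $j$ with $(uy-j)/v\in[-1/2,1/2)$, and this quotient is $x_u$. Therefore
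\[
 \mu\{t:(x_u,x_v)\in D,\ j_{uv}=j\}=\frac{L(j)}v,
\]
where $L(s)$ is the length of $\{y:((uy-s)/v,y)\in D\}$. We have $0\le L\le2R$ and $\int_\R L=v|D|$.

By convexity, each set $\{L>h\}$ is an interval. The number of integers congruent to $r$ in an interval of length $l$ differs from $l/k$ by at most one. Integrating over $0<h<2R$ proves the first assertion. When $D=[-R,R]^2$, these intervals are symmetric about zero. A symmetric interval of length $l$ contains at most $l$ nonzero integers, which proves the second assertion.
\end{proof}

The genericity assumption enters the proof only through the next consequence.

\begin{corollary}\label{cor:pairs}
Let $V$ be $(\varepsilon,n)$-generic, and suppose that $0<R\le2/n$ and $R<1/2$. For each pair $u<v$ in $V$, let $D_{uv}\subseteq[-R,R]^2$ be convex. Then, for every residue class $r$ modulo $k$,
\[
 \sum_{u<v}\mu\{t:(x_u,x_v)\in D_{uv},\ j_{uv}\ne0,\ j_{uv}\equiv r\ (\mathrm{mod}\ k)\}
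 \le\frac1k\sum_{u<v}|D_{uv}|+18\varepsilon.
\]
\end{corollary}

\begin{proof}
By the second part of Lemma~\ref{lem:pair}, pairs of height at most $n/\varepsilon$ contribute at most $\varepsilon n^2\cdot4R^2\le16\varepsilon$. There are at most $n^2/2$ other pairs. By the first part, each has error at most $4\varepsilon/n^2$.
\end{proof}

\section{Dilation of time by a prime}\label{sec:prime}

\subsection{The dilation identity}

Fix a prime $p$ and radii $\rho$ with $p\rho_v<1/2$ for all $v$. Let $G_p(t)$ be the graph on $S_{p\rho}(t)$ in which distinct speeds $u,v$ are adjacent when $p\mid j_{uv}(t)$. Let $r_p(t)$ be its number of vertices minus its number of components. Every forest contained in $G_p(t)$ has at most $r_p(t)$ edges.

\begin{proposition}[Prime dilation identity]\label{prop:identity}
For every finite set $V$ of positive integers,
\[
 \int_\T r_p\dd\mu=p\,w(\rho).
\]
\end{proposition}

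\begin{proof}
Order $V$ so that $u\prec v$ implies $\nu_p(u)\ge\nu_p(v)$, where $\nu_p$ is the $p$-adic valuation. We first express $r_p$ in terms of this order. Fix a real $t$, and attach to each $v\in S_{p\rho}(t)$ the $p$-adic ball
\[
 P_v=\frac{a_v(t)}v+\frac pv\,\Z_p.
\]
Let $u\prec v$. Then the radius of $P_u$ is at least that of $P_v$, and
\[
 \frac{a_u}u-\frac{a_v}v=\frac{j_{uv}}{\operatorname{lcm}(u,v)},
 \qquad \nu_p(\operatorname{lcm}(u,v))=\nu_p(u).
\]
Hence $P_v\subseteq P_u$ if $p\mid j_{uv}$, and the two balls are disjoint otherwise.

Send each vertex to the earliest vertex whose ball contains its own. Since two balls that meet are nested, adjacent vertices have the same image. Each vertex is also equal or adjacent to its image. It follows that every component has exactly one vertex with no earlier neighbor. Thus
\[
 r_p=\sum_{v\in V}\one_{E_v},
\]
where $E_v$ is the set of times at which $v$ is a vertex of $G_p(t)$ with an earlier neighbor. Put
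\[
 F_v=B(v;\rho_v)\cap\bigcup_{u\prec v}B(u;\rho_u).
\]
By \eqref{eq:order}, it remains to prove that $\mu(E_v)=p\,\mu(F_v)$.

Both sets are defined using only $v$ and earlier speeds, all of which are divisible by $p^{\nu_p(v)}$. Dividing these speeds by that power changes neither measure. We may therefore assume that $p\nmid v$. We claim that $t\mapsto pt$ is then a bijection from $F_v$ to $E_v$.

If $u$ and $v$ belong to $S_\rho(t)$, then multiplying $t$ by $p$ multiplies $x_u$, $x_v$ and $j_{uv}$ by $p$. So $F_v$ is mapped into $E_v$. If both $t$ and $t+i/p$ lie in $F_v$, then $\|vi/p\|\le2\rho_v<1/p$, which forces $p\mid i$. So the map is injective.

Finally, let $t'\in E_v$, and let $u$ be an earlier neighbor of $v$ at this time. Adding $1$ to $t'$ adds $v$ to $a_v(t')$, so we can choose a real representative with $p\mid a_v(t')$. Since $p$ divides $va_u(t')-ua_v(t')$, it also divides $a_u(t')$. At the time $t'/p$, the two positions are therefore $x_u(t')/p$ and $x_v(t')/p$. Hence $t'/p\in F_v$, and the claim follows.

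Multiplication by $p$ expands measure by the factor $p$ on any measurable set where it is injective. This completes the proof.
\end{proof}

\subsection{The prime two}

We next combine the identity with a dilation of each interval about its own center, in the spirit of~\cite[Section~4]{HJ}. The first handles the tree edges of even index, and the second handles those that overlap deeply. Only a quarter of all pair intersections belong to neither class.

\begin{proposition}\label{prop:two}
Let $n\ge5$, and let $V$ be $(\varepsilon,n)$-generic. Suppose that $\sigma_v\in[0,1/n]$ is a nonincreasing function of $v$, and write $m=m(\sigma)$. Then
\begin{equation}\label{eq:doubling}
 w(2\sigma)\le4w(\sigma)+\frac{m^2}2+36\varepsilon.
\end{equation}
Consequently,
\begin{equation}\label{eq:lower}
 g(\sigma)\ge\frac34-\frac m2-\frac{m^2}8-9\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
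Call a pair $u<v$ in $S_{2\sigma}(t)$ \emph{deep} if
\[
 \Big|x_u(t)-\frac u{2v}\,x_v(t)\Big|\le\sigma_u.
\]
Join each $v\in S_{2\sigma}(t)$, except the smallest, to a smaller element of $S_{2\sigma}(t)$. Choose the smallest $u$ that forms a deep pair with $v$ if there is one, and choose $\min S_{2\sigma}(t)$ otherwise. This defines a spanning tree whenever $S_{2\sigma}(t)$ is nonempty. Its number of edges has integral $w(2\sigma)$. We estimate three classes of edges.

First consider the deep edges. For fixed $v$, the map
\[
 t\mapsto t^*=t-\frac{x_v(t)}{2v}
\]
is a bijection from $B(v;2\sigma_v)$ to $B(v;\sigma_v)$, and it halves measure. If $u<v$ is deep at time $t$, then $\|ut^*\|\le\sigma_u$. Hence the times at which $v$ chooses a deep edge have measure at most
\[
 2\mu\Big(B(v;\sigma_v)\cap\bigcup_{u<v}B(u;\sigma_u)\Big).
\]
By \eqref{eq:order}, the deep edges contribute at most $2w(\sigma)$.

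Next, the edges of even index form a forest in $G_2(t)$. By Proposition~\ref{prop:identity}, they also contribute at most $2w(\sigma)$.

Each remaining edge $u<v$ has odd, and so nonzero, index. Its pair of positions lies in
\[
 \Big\{(x,y):|x|\le2\sigma_u,\ |y|\le2\sigma_v,\ \Big|x-\frac{uy}{2v}\Big|>\sigma_u\Big\}.
\]
For $|y|\le2\sigma_v$ we have $|uy/2v|\le\sigma_v\le\sigma_u$. The last condition therefore removes exactly half of the range of $x$. What is left is a union of two convex sets with total area $8\sigma_u\sigma_v$. Two applications of Corollary~\ref{cor:pairs} with $k=2$ bound the contribution by
\[
 4\sum_{u<v}\sigma_u\sigma_v+36\varepsilon\le\frac{m^2}2+36\varepsilon.
\]
This proves \eqref{eq:doubling}. By \eqref{eq:base}, we have $w(2\sigma)\ge2m-1$ and $g(\sigma)=1-m+w(\sigma)$, and \eqref{eq:lower} follows.
\end{proof}

\subsection{Averaging over primes}

Most integers have about the expected number of prime factors from a given set. With many primes, therefore, almost every tree edge can be moved to smaller radii. This use of the Tur\'an--Kubilius inequality is familiar from the argument of K\'atai~\cite{Katai}.

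\begin{proposition}\label{prop:many}
Let $V$ be an $(\varepsilon,n)$-generic set of exactly $n\ge3$ speeds. Let $\mathcal P$ be a finite set of primes, and put $\ell=\sum_{p\in\mathcal P}1/p$ and $M=\prod_{p\in\mathcal P}p$. Then
\[
 \sum_{p\in\mathcal P}p\,w\Big(\frac1{pn}\Big)\ge\ell-\sqrt\ell-18M\ell\varepsilon.
\]
\end{proposition}

\begin{proof}
Let $\omega(j)$ count the primes of $\mathcal P$ that divide $j$. Let $T(t)$ be the star joining the smallest element of $S_{1/n}(t)$ to all the others. Its number of edges has integral $w(1/n)$, which is at least $1$ by \eqref{eq:base}. Apply Proposition~\ref{prop:identity} with $\rho=1/(pn)$ for each $p\in\mathcal P$. This gives
\begin{align*}
 \sum_{p\in\mathcal P}p\,w\Big(\frac1{pn}\Big)
 &\ge\int_\T\sum_{uv\in T(t)}\omega(j_{uv})\dd\mu\\
 &\ge\ell-\sum_{u<v}\int_{B(u;1/n)\cap B(v;1/n)}(\ell-\omega(j_{uv}))_+\dd\mu.
\end{align*}
The last integrand depends only on $j_{uv}$ modulo $M$, and it vanishes when $j_{uv}=0$. The squares $[-1/n,1/n]^2$, one for each pair, have total area at most $2$. By Corollary~\ref{cor:pairs}, the subtracted term is at most
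\[
 \sum_{r\bmod M}(\ell-\omega(r))_+\Big(\frac2M+18\varepsilon\Big).
\]
For a uniformly random residue $r$, the variable $\omega(r)$ has mean $\ell$ and variance at most $\ell$. The mean of $(\ell-\omega(r))_+$ is half the mean of $|\ell-\omega(r)|$, so it is at most $\sqrt\ell/2$. The proposition follows.
\end{proof}

\section{Trimming a covering}\label{sec:trim}

We now prove \eqref{eq:overview upper}. A gap opens after trimming only where two consecutive intervals of the covering had a short overlap, and the pair estimates limit how often this happens. For intervals of equal length, this is the idea behind the lower bound in~\cite[Theorem~4]{ABR}. To allow arbitrary speeds, we remove equal lengths of time from the intervals. The shortest intervals are thereby reduced to points.

\begin{proposition}\label{prop:trim}
Let $n\ge5$, let $V$ be nonempty and $(\varepsilon,n)$-generic, and let $0<\delta\le1/n$. For $X>0$, put
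\[
 \theta_v=\min\{1,v/X\},\qquad \sigma_v=(1-\theta_v)\delta,\qquad
 W=2\delta\sum_{v\in V}\theta_v.
\]
Then, for every $0<\eta\le1$,
\[
 g(\sigma)\le\frac{W^2}2+8\eta+\frac{3g(\delta)+144\varepsilon}{\eta}.
\]
\end{proposition}

\begin{proof}
We work at a radius $x\in[\delta,(1+\eta)\delta]$ and then average over $x$. Consider the $1$-periodic family of real intervals
\[
 \Big[\frac{a-x}v,\frac{a+x}v\Big],\qquad v\in V,\quad a\in\Z.
\]
The \emph{core} of such an interval is obtained by removing a length $b_v=\theta_vx/v$ from each end. The cores form the Bohr sets with radii $x\sigma/\delta$.

Keep only the intervals that are maximal under inclusion. Their left endpoints, centers and right endpoints occur in the same strict order. Take two consecutive maximal intervals, with speeds $u,v$ and with centers at distance $d>0$, and put $h=x/u+x/v-d$. If $h\ge0$, they overlap in length $h$. If $h<0$, they are separated by an uncovered interval of length $-h$. In both cases, the part of the segment between their centers that lies outside both cores has length $(b_u+b_v-h)_+$. Summing over one period gives
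\[
 g(x\sigma/\delta)\le g(x)+\Sigma_1(x)+\Sigma_2(x),
\]
where
\[
 \Sigma_1(x)=\sum_{h<0}(b_u+b_v),\qquad
 \Sigma_2(x)=\sum_{h\ge0}(b_u+b_v-h)_+.
\]
We have $g(x)\le g(\delta)$, and passing from $x\sigma/\delta$ to $\sigma$ removes mass at most $2\eta$. Hence
\begin{equation}\label{eq:trim}
 g(\sigma)\le2\eta+g(\delta)+\Sigma_1(x)+\Sigma_2(x).
\end{equation}

The function $x\mapsto g(x)$ is continuous and piecewise linear. Apart from finitely many values of $x$, we have $-g'(x)=\sum_{h<0}(1/u+1/v)$. Since $b_v\le2\delta/v$, it follows that
\begin{equation}\label{eq:sigma1}
 \frac1{\eta\delta}\int_\delta^{(1+\eta)\delta}\Sigma_1(x)\dd x\le\frac{2g(\delta)}\eta.
\end{equation}

We turn to $\Sigma_2$. Overlapping intervals have different speeds, say $u<v$, and we write $\kappa=u/v$. By the symmetry $t\mapsto-t$, the pairs in which the interval of $u$ is on the left give half of $\Sigma_2(x)$. For such a pair, let $t$ be the right endpoint of the interval of $u$. It belongs to the interval of $v$, so
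\[
 x_u(t)=x,\qquad y:=x_v(t)\in[-x,x],\qquad h=\frac{x+y}v.
\]
The two centers differ, so $j_{uv}(t)\ne0$. The contribution of this pair is $\Psi_{uv}(x,y)/u$, where
\[
 \Psi_{uv}(x,y)=\big((\theta_u+\kappa\theta_v)x-\kappa(x+y)\big)_+.
\]
Let $\Delta=\{(x,y):\delta\le x\le(1+\eta)\delta,\ |y|\le x\}$. As $x$ varies, each right endpoint moves with $\dd t=\dd x/u$. Dropping the requirement that the intervals be consecutive, we obtain
\[
 \int_\delta^{(1+\eta)\delta}\Sigma_2(x)\dd x
 \le2\sum_{u<v}\int_\T(\Psi_{uv}\one_\Delta)(x_u,x_v)\,\one_{j_{uv}\ne0}\dd\mu.
\]
On $\Delta$ we have $\Psi_{uv}\le4\delta$, and the sets $\Delta\cap\{\Psi_{uv}>s\}$ are convex. Apply Corollary~\ref{cor:pairs} to these sets with $k=1$, and integrate over $0<s<4\delta$. The right side above is then at most
\[
 2\sum_{u<v}\iint_\Delta\Psi_{uv}+144\delta\varepsilon.
\]

The integral in $y$ can be evaluated exactly. If $v\le X$, then $\theta_u=\kappa\theta_v$ and $\Psi_{uv}=\kappa(2\theta_vx-(x+y))_+$. If $v>X$, then $\theta_v=1$ and $\theta_u\ge\kappa$, so $\Psi_{uv}=\theta_ux-\kappa y$ on $\Delta$. In either case,
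\[
 \int_{-x}^x\Psi_{uv}(x,y)\dd y=2\theta_u\theta_vx^2.
\]
Using $W\le2$, we conclude that
\begin{align}
 \frac1{\eta\delta}\int_\delta^{(1+\eta)\delta}\Sigma_2(x)\dd x
 &\le4(1+\eta)^2\delta^2\sum_{u<v}\theta_u\theta_v+\frac{144\varepsilon}\eta\notag\\
 &\le\frac{W^2}2+6\eta+\frac{144\varepsilon}\eta.\label{eq:sigma2}
\end{align}
Now average \eqref{eq:trim} over $x$, and insert \eqref{eq:sigma1} and \eqref{eq:sigma2}.
\end{proof}

\section{Rational boxes with large denominators}\label{sec:boxes}

Following~\cite{HJ}, a \emph{rational box} with sides $A,B\in\N$ is a set
\[
 \{\xi a/b:a,b\in\N,\ a\le A,\ b\le B\},
\]
where $\xi$ is a positive rational. We use the following result of Hu and Jing, which refines work of Green and Walker~\cite{GW}.

\begin{theorem}[Hu--Jing]\label{thm:HJ}
For $C\ge1$ and $\varepsilon>0$ there are $\alpha,\kappa_0>0$ and $C'\ge1$ with the following property. Suppose that $V$ consists of $n\ge2$ positive integers and has at least $\varepsilon n^2$ unordered pairs of distinct speeds of height at most $Cn$. Then:
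\begin{enumerate}
\item[(a)] some $U\subseteq V$ with $|U|\ge\alpha n$ lies in a rational box with $AB\le C'|U|$;
\item[(b)] $w(\lambda/2n)\ge\kappa_0\lambda$ for all $0<\lambda\le1$.
\end{enumerate}
\end{theorem}

Part (a) is established in the proof of~\cite[Theorem~7.2]{HJ}, using Proposition~7.1 there. Part (b) follows from the statement of that theorem. Indeed, the Type~I loss it bounds is at most $w$, and it is linear in the radius by~\cite[Lemma~3.2]{HJ}.

We also use a theorem of Erd\H os~\cite{Erdos}: the natural density of the integers with a divisor in $(y,2y]$ tends to zero as $y\to\infty$.

\begin{lemma}\label{lem:box}
For every $\tau>0$ there is $B_0\in\N$ with the following property. If a set $U$ of positive integers lies in a rational box with sides $A,B$ and $B\ge B_0$, then
\[
 \mu\Big(\bigcup_{u\in U}B(u;\delta)\Big)\le\tau\delta AB
 \qquad(0<\delta<1/2).
\]
\end{lemma}

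\begin{proof}
The measure in question is the density of the corresponding periodic subset of $\R$. Fix a numerator $a\le A$. We have $\|\xi at/b\|\le\delta$ for some $b\le B$ exactly when $\xi at$ belongs to
\[
 Z=\bigcup_{b\le B}\big(b\Z+[-\delta b,\delta b]\big).
\]
Dilation preserves density, so it is enough to show that $Z$ has density at most $\tau\delta B$.

We may assume that $\tau<1$. The terms with $b\le\tau B/4$ contribute at most $\tau\delta B/2$. The other terms lie within distance $\delta B$ of the integers with a divisor in $(\tau B/4,B]$. This range is covered by $O_\tau(1)$ dyadic intervals. By the theorem of Erd\H os, these integers have density at most $\tau/4$ once $B$ is large. The other terms therefore also contribute at most $\tau\delta B/2$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first treat generic speeds, by comparing Propositions~\ref{prop:two} and~\ref{prop:trim}.

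\begin{proposition}\label{prop:generic}
For every $0<c<c_*$ there is $0<\varepsilon<1/10$ such that $g_V(c/n)\ge\varepsilon$ whenever $n\ge5$ and $V$ is $(\varepsilon,n)$-generic.
\end{proposition}

\begin{proof}
Since $g_V$ is nonincreasing, we may assume that $c\ge1/2$. Put $\delta=c/n$ and $m_0=2\sqrt2-2$. Then
\[
 \frac34-\frac{m_0}2-\frac{m_0^2}8=\frac14,
 \qquad 0<2c-m_0<2c_*-m_0=\frac1{\sqrt2}.
\]
Hence $\beta=1/4-(2c-m_0)^2/2$ is positive. Set $\eta=\beta/16$ and $\varepsilon=\beta\eta/400$.

If $2\delta|V|\le m_0$, the union bound gives $g(\delta)\ge1-m_0>\varepsilon$. Otherwise, consider the radii $\sigma$ of Proposition~\ref{prop:trim}. Their mass is continuous in $X$, vanishes for small $X$, and tends to $2\delta|V|$ as $X\to\infty$. Choose $X$ so that $m(\sigma)=m_0$. Then $0<W\le2c-m_0$, and $\sigma_v$ is nonincreasing in $v$. Propositions~\ref{prop:two} and~\ref{prop:trim} give
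\[
 \frac14-9\varepsilon\le g(\sigma)
 \le\frac14-\beta+8\eta+\frac{3g(\delta)+144\varepsilon}\eta.
\]
If $g(\delta)<\varepsilon$, this implies $\beta/2\le156\varepsilon/\eta=0.39\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le4$, a single speed satisfies (ii) as soon as $K\ge4$. So let $n\ge5$, and take $\varepsilon$ from Proposition~\ref{prop:generic}. Let $\alpha$ and $C'$ be given by Theorem~\ref{thm:HJ} for this $\varepsilon$ and $C=\varepsilon^{-3/2}$.

Suppose that a subset $V'\subseteq V$ of size $n'$ is not $(\varepsilon,n)$-generic. It contains more than $\varepsilon n^2$ pairs, so $n'\ge\sqrt\varepsilon\,n$. Thus it has at least $\varepsilon(n')^2$ pairs of height at most $n/\varepsilon\le Cn'$, and Theorem~\ref{thm:HJ}(a) applies to it. By removing boxes one at a time, we obtain a partition
\[
 V=V_0\cup U_1\cup\cdots\cup U_k.
\]
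Here $V_0$ is $(\varepsilon,n)$-generic. Each $U_i$ has at least $\alpha\sqrt\varepsilon\,n$ elements and lies in a rational box with scale $\xi_i$ and sides satisfying $A_iB_i\le C'|U_i|$.

Let $B_0$ be given by Lemma~\ref{lem:box} with $\tau=\varepsilon/(2C')$. If every $B_i$ is at least $B_0$, then
\[
 g_V(c/n)\ge g_{V_0}(c/n)-\frac{\tau c}n\sum_iA_iB_i\ge\varepsilon-\tau C'=\frac\varepsilon2,
\]
which gives (i).

Otherwise $B_i<B_0$ for some $i$. Put $\zeta=\xi_i/B_0!$. Every element of $U_i$ is then $\zeta$ times a positive integer at most $B_0!\,C'n$. The greatest common divisor $d$ of $U_i$ is an integer combination of its elements, so it is a positive integer multiple of $\zeta$. Hence every element of $U_i$ is $d$ times a positive integer at most $B_0!\,C'n$, which gives (ii). All constants depend only on $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By \eqref{eq:base}, we must find $\lambda$ with $w(\lambda/2n)\ge(1/4-\gamma)\lambda^2$. Choose a finite set $\mathcal P$ of primes, each at least $2/\gamma$, with $\ell=\sum_{p\in\mathcal P}1/p\ge\gamma^{-2}$. Let $M$ be their product, and put $\varepsilon=\gamma/(18M)$.

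If $V$ is $(\varepsilon,n)$-generic, then Proposition~\ref{prop:many} gives
\[
 \sum_{p\in\mathcal P}\frac1p\cdot p^2w\Big(\frac1{pn}\Big)
 \ge(1-2\gamma)\sum_{p\in\mathcal P}\frac1p.
\]
So $\lambda=2/p$ satisfies $w(\lambda/2n)\ge(1-2\gamma)\lambda^2/4$ for some $p\in\mathcal P$.

If $V$ is not generic, apply Theorem~\ref{thm:HJ}(b) with $C=1/\varepsilon$. For $\lambda=\min\{\gamma,4\kappa_0\}$, it gives $w(\lambda/2n)\ge\lambda^2/4$. In both cases $\lambda$ lies in $[\lambda_0,\gamma]$, where
\[
 \lambda_0=\min\{2/\max\mathcal P,\ 4\kappa_0\}.
\]

For the last assertion, take $V=\{1,v,v+1\}$ and $\delta=\lambda/6$. As $v\to\infty$, Lemma~\ref{lem:pair} shows that each of the three pair intersections has measure $4\delta^2+o(1)$. The triple intersection corresponds to the hexagon $|x|,|y|,|x+y|\le\delta$, so it has measure $3\delta^2+o(1)$. By inclusion--exclusion,
\[
 g_V(\delta)=1-6\delta+9\delta^2+o(1)=(1-\lambda/2)^2+o(1),
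\]
uniformly for $0<\lambda\le1$. Given $a>1/4$, choose $\gamma<\min\{1,a-1/4\}$. For any $\lambda_0>0$, the bound $g_V(\lambda/6)\ge1-\lambda+(a-\gamma)\lambda^2$ then fails throughout $[\lambda_0,\gamma]$ once $v$ is large.
\end{proof}

\end{document}
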